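# Novel correlations in two dimensions: The spectrum for any number of particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Hamiltonian of Murthy, Bhaduri and Sen for any number $N$ of particles and any coupling $g>0$. We prove that every excitation energy lies within an explicit factor of the corresponding level of $N$ radial oscillators plus a Sutherland model. The factor depends only on the energy and on $g(N-1)$, and tends to one when either $g$ or $N$ is large. This gives the complete strong-coupling spectrum, previously found only for $N=2$. The Landau-like levels are equally spaced for $N\le 3$ and not for $N\ge4$, and equal spacing returns as $N\to\infty$. The order of the error is optimal. We also prove that the fermionic and bosonic ground state energies coincide if and only if $g\ge 1/2$. Just below this value the lowest levels are those of a twisted Heisenberg chain.

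## I. Introduction

The Calogero–Sutherland model [1,2] is the standard example of an interacting many-body system whose whole spectrum is known. Its ground state is a Jastrow product, and its excited states are this product times polynomials. Hamiltonians with Jastrow ground states also exist in higher dimensions. Usually, however, only a few towers of excited states can be found, and these do not tell us where the other levels lie.

Murthy, Bhaduri and Sen [3] introduced such a model in two dimensions, built on the correlator
$$X_{ij}=x_iy_j-x_jy_i .\tag{1}$$
Bhaduri, Khare, Law, Murthy and Sen [4] found further exact towers and reduced the two-body problem to a Heun equation. By numerical and WKB methods they found that, at large coupling $g$, the two-body levels collect into equally spaced, infinitely degenerate levels like those of Landau. They also showed that two fermions and two bosons have the same ground state energy for $g\ge1/2$. They left open the spectrum for $N>2$, and suggested that the statement about fermions might hold for all $N$.

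The model has been carried over to higher dimensions [5], to other confining potentials [6] and to nearest-neighbor correlations [7]. For general $N$ these papers obtain ground states and special towers. We know of no work that locates the remaining levels for any $N\ge3$.

Here we give upper and lower bounds on every level, for all $N$. In Sect. II we define the Hamiltonian, obtain a family of exact solutions, and relate the angular motion to the Sutherland model. In Sect. III we prove the main result, Eq. (15). From it we derive the energy gap and the spectra at large $g$ and at large $N$, and we show that the order of its error cannot be improved. The same section treats the fermionic ground state. Sect. IV is a summary, and the Appendix deals with the ultraviolet region near $X_{ij}=0$.

## II. Many-body Hamiltonian and some exact solutions

Throughout, $N\ge2$ and $g>0$. In oscillator units the Hamiltonian is
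$$H=\frac12\sum_i\left(-\nabla_i^2+r_i^2\right)+\frac{g(g-1)}2\sum_{i\ne j}\frac{r_j^2}{X_{ij}^2}+\frac{g^2}2\sum_{i,j,k\ {\rm distinct}}\frac{\vec r_j\cdot\vec r_k}{X_{ij}X_{ik}} .\tag{2}$$
Its ground state is [3]
$$\Psi_0=\prod_{i<j}|X_{ij}|^g\,e^{-\sum_i r_i^2/2},\qquad E_0=N(\alpha+1),\qquad \alpha\equiv g(N-1).\tag{3}$$
Let $\mu$ be the probability measure with density proportional to $\Psi_0^2$. Norms and inner products will refer to $\mu$. For $\Psi=\Psi_0\Phi$, the factorization of $H-E_0$ in Refs. [3,4] gives the quadratic form
$$\mathcal E[\Phi]=\frac12\sum_i\int|\nabla_i\Phi|^2\,d\mu .\tag{4}$$

We define $H-E_0$ by closing this form, starting from smooth $\Phi$ of compact support in $\mathbb R^{2N}$. This is a standard way to define singular Hamiltonians [8], and it fixes the two- and three-body singularities together. The Appendix shows that for $N=2$ it gives the boundary conditions of Ref. [4].

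### A. Exact radial excitations

Use polar coordinates, with $\rho_i=r_i^2$ and $\partial_i=\partial/\partial\theta_i$. Since $X_{ij}=r_ir_j\sin(\theta_j-\theta_i)$, the measure is a product of probability measures:
$$d\mu=dw(\theta)\prod_i d\nu(\rho_i),\qquad d\nu=\frac{\rho^\alpha e^{-\rho}d\rho}{\Gamma(\alpha+1)},\qquad dw\propto\prod_{i<j}|\sin(\theta_i-\theta_j)|^{2g}\,d^N\theta .\tag{5}$$
Note that $\int\rho\,d\nu=\alpha+1$ and $\int\rho^{-1}d\nu=1/\alpha$.

Let $\hat n$ be the operator with form $\sum_i\int\rho_i|\partial\Phi/\partial\rho_i|^2d\mu$. By Laguerre's equation, its eigenfunctions are $\prod_iL^\alpha_{n_i}(\rho_i)$ times any function of the angles, with eigenvalue $\sum_in_i$. Equation (4) becomes
$$\mathcal E[\Phi]=2\langle\Phi,\hat n\Phi\rangle+\frac12\sum_i\int\frac{|\partial_i\Phi|^2}{\rho_i}\,d\mu .\tag{6}$$

The second term drops out when $\Phi$ is independent of the angles. We thus have the exact solutions
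$$\Psi=\Psi_0\prod_iL^\alpha_{n_i}(r_i^2),\qquad E=E_0+2\sum_in_i .\tag{7}$$
The radial towers given explicitly in Refs. [3,4] depend on the radii only through $\sum_ir_i^2$, whereas (7) has $N$ independent quantum numbers. Antisymmetrizing gives exact fermionic states for every $N$ and $g$. The simplest is $\Psi_0\prod_{i<j}(r_i^2-r_j^2)$, with energy $E_0+N(N-1)$.

### B. Bosons and fermions for $g\ge1/2$

The surfaces $X_{ij}=0$, which we call walls, cut the configuration space into cells. A cell is described by a list $(i_1,\sigma_1),\dots,(i_N,\sigma_N)$, where $(i_1,\dots,i_N)$ is a permutation and $\sigma_j=\pm1$. It consists of the configurations in which the vectors $\sigma_j\vec r_{i_j}$ have polar angles
$$\phi_1<\phi_2<\dots<\phi_N<\phi_1+\pi .$$
Two lists describe the same cell exactly when they differ by a power of the shift that moves the first entry to the end and reverses its sign. This shift has order $2N$, and it acts on the signs by
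$$\tau(\sigma_1,\dots,\sigma_N)=(\sigma_2,\dots,\sigma_N,-\sigma_1).\tag{8}$$
There are therefore $M=2^{N-1}(N-1)!$ cells, each with $N$ walls. Permutations and the inversions $\vec r_i\to-\vec r_i$ map any cell to any other, so each cell has probability $1/M$.

For $g\ge1/2$ the Appendix shows that $H$ is a direct sum over the cells. Multiplication by $\prod_{i<j}{\rm sgn}X_{ij}$ then commutes with $H$ and exchanges symmetric and antisymmetric functions. Hence *for $g\ge1/2$, $N$ bosons and $N$ fermions have the same levels with the same multiplicities.*

This is Girardeau's mapping [9], and the resulting antisymmetric function was already written down in Ref. [3]. The question left open in Ref. [4] is whether it is admissible. We will see in Sect. III E that it is not when $g<1/2$.

No nontrivial permutation fixes a cell with all $\sigma_j=+1$. Any eigenfunction on such a cell can therefore be symmetrized or antisymmetrized. So for $g\ge1/2$ the set of bosonic or fermionic levels is the set of levels of one cell.

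The ground states for $g\ge1/2$ are the functions constant on each cell. A symmetric one depends only on $\sigma$ and is invariant under $\tau$. The degeneracy for either statistics is thus the number of orbits of $\tau$,
$$d_N=\frac1{2N}\sum_{d|N,\ d\ {\rm odd}}\varphi(d)\,2^{N/d},\tag{9}$$
where $\varphi$ is Euler's function. This follows from Burnside's lemma: a power of $\tau$ has fixed points only if its order $d$ is odd, and it then has $2^{N/d}$ of them. The number $d_N$ is known in combinatorics as the number of locally transitive tournaments [10].

### C. Relation to the Sutherland model

Let $S$ be the operator defined by closing, from smooth functions of the angles, the form
$$S[f]=\frac12\sum_i\int|\partial_if|^2\,dw .\tag{10}$$
As a differential operator it is $-\frac12\sum_i\partial_i^2-g\sum_{i<j}\cot(\theta_i-\theta_j)(\partial_i-\partial_j)$. This is the Sutherland Hamiltonian with its ground state divided out.

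We use the following known result [2,11]. For integers $\lambda_1\ge\dots\ge\lambda_N$, the Jack polynomial $J_\lambda$ in the variables $e^{2i\theta_j}$ satisfies
$$SJ_\lambda=\Big[2\sum_i\lambda_i^2+2g\sum_{i<j}(\lambda_i-\lambda_j)\Big]J_\lambda .\tag{11}$$
These polynomials are orthogonal, and they span the symmetric Laurent polynomials.

The angular part of a cell is the product of a circle, with coordinate $\bar\phi=\sum_j\phi_j/N$, and a simplex. Put $\xi_j=e^{2i(\phi_j-\bar\phi)}$. Symmetric polynomials in $\xi$ separate the points of the simplex and are closed under complex conjugation. The functions $e^{il\bar\phi}J_\lambda(\xi)$ with $\lambda_N=0$ therefore form a basis on the cell. The integer $l$ is the total angular momentum.

We subtract the center of mass energy $2(\sum_i\lambda_i)^2/N$ from (11) and put $m_j=\lambda_j-\lambda_{j+1}\ge0$. The eigenvalues on a cell are then
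$$s=\frac{l^2}{2N}+2\sum_{j,k=1}^{N-1}A_{jk}m_jm_k+2g\sum_{j=1}^{N-1}j(N-j)m_j,\qquad A_{jk}=\min(j,k)-\frac{jk}N .\tag{12}$$

The weight vanishes on the walls, so these functions can be integrated by parts against any smooth $f$ without boundary terms. It follows that the contribution of a cell to $S[f]$ is at least $\sum s|f_s|^2$, where the $f_s$ are the expansion coefficients of $f$ on that cell. In particular $S$ has a discrete spectrum for all $g>0$. For $g\ge1/2$ the cells decouple, and (12) is exactly the spectrum of $S$ on each of them.

## III. The $N$-body problem: Bounds on the complete spectrum

In Eq. (6) the radial and angular motions are coupled only through the factors $1/\rho_i$. Replacing them by their mean gives the comparison Hamiltonian
$$H_c=2\hat n+S/\alpha ,\tag{13}$$
whose two terms commute. For $g\ge1/2$ its levels in a cell are
$$\epsilon=2\sum_{i=1}^Nn_i+\sum_{j=1}^{N-1}\omega_jm_j+\frac1\alpha\Big[\frac{l^2}{2N}+2\sum_{j,k}A_{jk}m_jm_k\Big],\qquad\omega_j=\frac{2j(N-j)}{N-1}.\tag{14}$$

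By a sector we mean the whole Hilbert space, or a subspace singled out by angular momentum, by symmetry under permutations or inversions, or (for $g\ge1/2$) by a choice of cell. In a given sector, let $\Delta_1\le\Delta_2\le\cdots$ be the levels of $H-E_0$ and $\epsilon_1\le\epsilon_2\le\cdots$ those of $H_c$, counted with multiplicity.

### A. Upper and lower bounds

Our main result is the following. *For all $N\ge2$ and $g>0$ the spectrum of $H$ is discrete, and in every sector and for every $k$,*
$$\frac{\epsilon_k}{Q}\le\Delta_k\le Q\,\epsilon_k,\qquad Q=\frac{\big(\sqrt{\alpha+K+1}+\sqrt K\big)^2}{\alpha},\qquad K=\lfloor\epsilon_k/2\rfloor .\tag{15}$$
The factor $Q$ involves $N$ only through $\alpha$, and it satisfies
$$Q-1\le2\sqrt{K/\alpha}+(4K+2)/\alpha .\tag{16}$$
The proof has three steps.

(i) *One radial variable.* Let $p$ be a polynomial of degree at most $K$, normalized with the weight $\rho^{a-1}e^{-\rho}$, where $a>0$. Let $x=\int|p|^2\rho^ae^{-\rho}d\rho$ be the mean of $\rho$. Integration by parts gives
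$$x-a=2\,{\rm Re}\int\bar p\,p'\rho^ae^{-\rho}d\rho .$$
Expanding $p$ in Laguerre polynomials gives $\int|p'|^2\rho^ae^{-\rho}d\rho\le K$. The Schwarz inequality then yields $|x-a|\le2\sqrt{Kx}$, that is,
$$\sqrt{a+K}-\sqrt K\le\sqrt x\le\sqrt{a+K}+\sqrt K .$$
This is a familiar type of estimate for the extreme zeros of Laguerre polynomials [12]. Define
$$\kappa_-=\big(\sqrt{\alpha+K}-\sqrt K\big)^2,\qquad\kappa_+=\big(\sqrt{\alpha+K+1}+\sqrt K\big)^2 .$$
The choices $a=\alpha$ and $a=\alpha+1$ give, respectively,
$$\int\frac{|p|^2}\rho\,d\nu\le\frac{\|p\|^2}{\kappa_-},\qquad\int\rho|p|^2d\nu\le\kappa_+\|p\|^2 .$$

Now let $f$ be any function in $L^2(\nu)$, and let $p$ be its orthogonal projection onto the polynomials of degree at most $K$. Then
$$\|p\|^4=|\langle p,f\rangle|^2\le\kappa_+\|p\|^2\int\frac{|f|^2}\rho\,d\nu,\qquad\text{so}\qquad\int\frac{|f|^2}\rho\,d\nu\ge\frac{\|p\|^2}{\kappa_+}.\tag{17}$$

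(ii) *All the variables.* Let $\Pi_K$ be the projection onto $\hat n\le K$. It commutes with every $\partial_i$ and preserves every sector. If $\Phi=\Pi_K\Phi$, then $\partial_i\Phi$ has degree at most $K$ in $\rho_i$, and (6) gives
$$\mathcal E[\Phi]\le2\langle\Phi,\hat n\Phi\rangle+S[\Phi]/\kappa_- .\tag{18}$$
Here $S[\Phi]$ includes the integration over the radii.

For general $\Phi$, apply (17) to $\partial_i\Phi$ in the variable $\rho_i$. The projection onto degree at most $K$ in $\rho_i$ alone dominates $\Pi_K$. Therefore $\int|\partial_i\Phi|^2\rho_i^{-1}d\mu\ge\|\partial_i\Pi_K\Phi\|^2/\kappa_+$. The *same* projection now occurs for every $i$, so the sum over $i$ rebuilds $S$ with no loss in $N$:
$$\mathcal E[\Phi]\ge2\langle\Phi,\hat n\Phi\rangle+S[\Pi_K\Phi]/\kappa_+ .\tag{19}$$

(iii) *The min-max principle.* Choose the eigenfunctions of $H_c$ to have definite $\hat n$. For $K=\lfloor\epsilon_k/2\rfloor$, the first $k$ of them lie in the range of $\Pi_K$. On their span, (18) gives $\mathcal E[\Phi]\le(\alpha/\kappa_-)\epsilon_k\|\Phi\|^2$. Since $\alpha/\kappa_-=(\sqrt{\alpha+K}+\sqrt K)^2/\alpha\le Q$, the upper bound follows.

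Next take any integer $K\ge0$, and let $\Phi$ be orthogonal to the first $k-1$ eigenfunctions of $H_c$. Then $\Pi_K\Phi$ is also orthogonal to them. Since $\kappa_+\ge\alpha$, (19) gives
$$\mathcal E[\Phi]\ge\frac\alpha{\kappa_+}\epsilon_k\|\Pi_K\Phi\|^2+(2K+2)\|(1-\Pi_K)\Phi\|^2 .$$
Hence
$$\Delta_k\ge\min\{2K+2,\ \alpha\epsilon_k/\kappa_+\}\qquad\text{for every }K\ge0.\tag{20}$$
As $K$ is arbitrary, the min-max values tend to infinity, so the spectrum is discrete. The choice $K=\lfloor\epsilon_k/2\rfloor$ gives the lower bound in (15). This completes the proof.

### B. The lowest levels

For $K=0$ we have $\kappa_-=\alpha$ and $\kappa_+=\alpha+1$. Let $s_1\le s_2\le\cdots$ be the levels of $S$ on those functions in the sector that depend only on the angles. Equations (18) and (19) give
$$\min\Big\{2,\frac{s_k}{\alpha+1}\Big\}\le\Delta_k\le\frac{s_k}\alpha .\tag{21}$$
We note three consequences.

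(a) *Rotational band.* Take $g\ge1/2$, and fix a cell and the value of $l$. From (12), $s_1=l^2/2N$ and $s_2=s_1+2\alpha+2-2/N$. For $l^2\le4E_0$ we obtain
$$\frac{l^2}{2N(\alpha+1)}\le\Delta_1\le\frac{l^2}{2N\alpha},\qquad\Delta_2\ge2-\frac2{E_0}.\tag{22}$$
For $N=2$ the upper bound is the WKB term $l^2/4g$ of Ref. [4]. Equation (22) extends it to all $N$ and bounds its relative error by $1/\alpha$.

(b) *Energy gap.* For $g\ge1/2$ the smallest positive value of (12) is $1/2N$. The gap above the bosonic or fermionic ground states thus lies between $1/[2N(\alpha+1)]$ and $1/(2N\alpha)$. It closes as $1/(2gN^2)$, although the exact towers all have spacing 2.

(c) *An exact gap.* Consider bosonic states that are even in each $\vec r_i$. In this sector the levels of $S$ are given by (11) for every $g>0$. If the $\lambda_i$ are not all equal, then $s\ge2+2\alpha$. If they are equal and nonzero, then $s\ge2N$. For $g\le1$ we have $N\ge\alpha+1$, so (21) gives $\Delta_2\ge2$. The symmetrized state (7) with one quantum attains this bound. *For $0<g\le1$ and all $N$, the first excited level of this sector is exactly $E_0+2$.*

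### C. Large $g$ and large $N$

Fix $N$, a cell and $l$, and let $g\to\infty$. Equations (14)–(16) show that the complete spectrum, with multiplicities, is
$$E=E_0+2\sum_{i=1}^Nn_i+\sum_{j=1}^{N-1}\frac{2j(N-j)}{N-1}\,m_j+O(g^{-1/2}),\qquad n_i,m_j=0,1,2,\dots\tag{23}$$
The constant in the error depends on the level. The limit is independent of $l$, so every level becomes infinitely degenerate, for every $N$.

For $N=2$ and $N=3$ all the $\omega_j$ equal 2, and the limiting levels are equally spaced. For $N=2$ this proves the Landau level structure found in Ref. [4]. For $N\ge4$ the frequency $\omega_2=4(N-2)/(N-1)$ lies strictly between 2 and 4, so equal spacing fails. For example, the limiting levels for $N=4$ begin with $0,\,2,\,8/3,\,4$.

Since (15) is uniform in $N$, we can also fix $g\ge1/2$ and $l$ and let $N\to\infty$. Consider the levels $\Delta_k$ below a fixed cutoff. By (20), the corresponding $\epsilon_k$ are bounded independently of $N$. With $j'=\min(j,N-j)$ we have
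$$\omega_j=2j'-\frac{2j'(j'-1)}{N-1}\ge j',\qquad0\le A_{jk}\le j'k' .$$
Hence $\sum_jj'm_j$ is bounded, and (14)–(16) give
$$E=E_0+2\sum_in_i+2\sum_jj'm_j+O(N^{-1/2}).\tag{24}$$
At fixed angular momentum, levels with spacing 2 therefore reappear for many particles, *without any need for strong coupling*.

### D. The size of the error

The two-body WKB expansion of Ref. [4] proceeds in powers of $1/g$. One might therefore expect the square root in (16) to be an artifact. We now show that it is not.

Take $N=7$, $l=0$ and the cell with $i_j=j$, $\sigma_j=+1$. Then $\omega_1=2$, $\omega_2=10/3$ and $\omega_3=4$. One quantum of $\omega_3$ is thus resonant with one quantum of $\omega_1$ plus one radial quantum.

The Jack polynomial with a single quantum $m_j=1$ is the elementary symmetric polynomial $e_j(\xi)$. Let $f_j$ be this function normalized on the cell. Define
$$u_1=f_3,\qquad u_2=\ell(\rho_1)f_1,\qquad\ell(\rho)=\frac{\rho-\alpha-1}{\sqrt{\alpha+1}} .$$
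These are orthonormal eigenfunctions of $H_c$, with eigenvalues $4+O(1/\alpha)$.

Let $W$ be the difference of the forms of $H-E_0$ and $H_c$. Direct integration gives
$$\int\frac{\ell^2}\rho\,d\nu=\frac1\alpha,\qquad\int\frac\ell\rho\,d\nu=-\frac1{\alpha\sqrt{\alpha+1}} .$$
Hence $W[u_1]=W[u_2]=0$, and
$$|W(u_1,u_2)|=\frac{|\langle\partial_1f_3,\partial_1f_1\rangle|}{2\alpha\sqrt{\alpha+1}} .$$

As $g\to\infty$, the measure on the simplex concentrates at its unique maximum, where the angles are equally spaced. At that point $e_1=\dots=e_{N-1}=0$ and $\partial e_j/\partial\xi_i=(-\xi_i)^{j-1}$. So $|\partial_ie_j|=2$ there, for all $i$ and all $1\le j<N$. Together with $S[f_j]=\alpha\omega_j+O(1)$, this gives
$$\tfrac12|\langle\partial_1f_3,\partial_1f_1\rangle|=\frac{\alpha\sqrt{\omega_1\omega_3}}N\,(1+o(1)).$$
A suitable unit vector $u=(u_1+e^{i\gamma}u_2)/\sqrt2$ therefore has $\mathcal E[u]=4-(\sqrt8/7+o(1))\alpha^{-1/2}$.

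Let $V$ be the span of the eigenfunctions of $H_c$ whose limiting energy is below 4, and let $k=\dim V+1$. By (18) and (19) with $K=1$, the norm of $W$ on $V\oplus\mathbb Cu$ is $O(\alpha^{-1/2})$. The energies in $V$ are at most $10/3+o(1)$. The largest eigenvalue of $\mathcal E$ on $V\oplus\mathbb Cu$ is thus $\mathcal E[u]+O(1/\alpha)$, and
$$\Delta_k\le4-\Big(\frac{\sqrt8}7+o(1)\Big)\alpha^{-1/2},\qquad\text{while}\qquad\epsilon_k=4+O(1/\alpha).\tag{25}$$
So the exponent $1/2$ in (16) and (23) is optimal, and this level has no expansion in integer powers of $1/g$.

### E. Fermionic ground state energy

Let $E_F$ be the ground state energy of $N$ fermions. We have seen that $E_F=E_0$ for $g\ge1/2$. Now let $g<1/2$, and put $\delta=1-2g$.

We need two inequalities. First, (19) with $K=0$ holds on each cell separately. Combining it with (12) gives
$$\mathcal E[\Phi]\ge\frac1{2E_0}\|\Phi-c\|^2,\tag{26}$$
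where $c$ equals, on each cell, the average of $\Phi$ over that cell. Second, if $x$ is the angle across a wall, the Schwarz inequality gives
$$\int_{-\eta}^\eta|\partial_x\Phi|^2|x|^{2g}dx\ge\frac\delta{2\eta^\delta}\,|\Phi(\eta)-\Phi(-\eta)|^2 .\tag{27}$$
These hold for smooth $\Phi$, and they extend to the form domain by closure.

By (26), a state with $\mathcal E=0$ is constant on each cell. By (27), the constants agree across every wall. The ground state is therefore unique and bosonic. Since the spectrum is discrete, *$E_F=E_0$ if and only if $g\ge1/2$.*

We can also find how the $d_N$ ground states split below $g=1/2$. Regard $\sigma_1,\dots,\sigma_N$ as spins. For $j<N$, let $P_j$ exchange $\sigma_j$ and $\sigma_{j+1}$. Let $P_N$ replace $(\sigma_1,\sigma_N)$ by $(-\sigma_N,-\sigma_1)$. Consider the twisted Heisenberg chain
$$h=\sum_{j=1}^N(1\mp P_j)$$
on the $d_N$-dimensional space of $\tau$-invariant functions of $\sigma$. The upper sign is for bosons and the lower sign for fermions. Let $h_1\le\dots\le h_{d_N}$ be its eigenvalues. *As $g\uparrow1/2$, the bosonic or fermionic levels satisfy*
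$$\Delta_k=\frac{N+1}6\,(1-2g)\,h_k+o(1-2g),\qquad k\le d_N,\tag{28}$$
*and all higher levels satisfy $\Delta_k\ge1/(2E_0)$.*

Effective spin chains of this general kind are known for strongly repulsive one-dimensional gases [13]. Here the particles have no spin, and its role is played by their orientations. The last assertion follows at once from (26). We prove (28) in four steps.

(i) *The chain.* For a function $c$ on the cells, let
$$G[c]=\frac1M\sum_{\rm walls}|c(C)-c(C')|^2,$$
where $C$ and $C'$ lie on the two sides of the wall. The associated operator is $(Gc)(C)=\sum_j[c(C)-c(C_j)]$, the sum running over the $N$ walls of $C$. Crossing the $j$th wall transposes two labels in the list and applies $P_j$ to the signs.

A symmetric $c$ has the form $\chi(\sigma)$. An antisymmetric $c$ has the form ${\rm sgn}(i_1,\dots,i_N)(\sigma_1\cdots\sigma_N)^{N-1}\chi(\sigma)$. In both cases $c$ is well defined on cells exactly when $\chi$ is $\tau$-invariant. Since each $P_j$ preserves $\sigma_1\cdots\sigma_N$, the operator $G$ acts on $\chi$ as $h$.

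(ii) *The weight of a wall.* At $g=1/2$ the angular density in a cell is proportional to $v=\prod_{j<k}\sin(\phi_k-\phi_j)$. The probability density, within the cell, of a gap $x=\phi_{j+1}-\phi_j$ behaves as $bx$ for small $x$. By cyclic symmetry, $b$ is the same for all $N$ walls.

The function $v$ is a Slater determinant of plane waves, and $-\sum_j\partial_j^2v=\frac13N(N^2-1)v$. Integrate this over the cell and use the divergence theorem, noting that $|\nabla x|^2=2$. The result is $2Nb=\frac13N(N^2-1)$, so
$$b=(N^2-1)/6 .$$

(iii) *Upper bound.* A cell is determined by the signs of the $X_{ij}$. Let $F$ be the polynomial, of degree at most one in each variable $u_{ij}$ $(i<j)$, that equals $c(C)$ at the sign pattern of $C$ and vanishes at all sign patterns belonging to no cell. As a trial function take $\Phi_c=F$ with
$$u_{ij}={\rm sgn}(X_{ij})\,|\sin(\theta_i-\theta_j)|^\delta .$$
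It is linear in $c$, has the permutation symmetry of $c$, and satisfies $\|\Phi_c-c\|\to0$ as $\delta\to0$. Its energy is $S[\Phi_c]/\alpha$.

The derivative of $u_{ij}$ is $O(\delta|x|^{\delta-1})$ near a wall, while the weight contains $|x|^{1-\delta}$. Cross terms between different pairs therefore contribute $O(\delta^2)$.

The diagonal term of a pair contains $\delta^2|x|^{\delta-1}$. The measure $\delta|x|^{\delta-1}dx$ tends to a point mass of weight 2 at $x=0$. On the wall, $|\partial F/\partial u_{ij}|$ tends to $|c(C)-c(C')|/2$. By dominated convergence in the other angles,
$$\mathcal E[\Phi_c]=\frac{\delta b}{2\alpha}\,G[c]+o(\delta).$$
At $g=1/2$ we have $b/2\alpha=(N+1)/6$. The min-max principle gives the upper bound in (28).

(iv) *Lower bound.* Consider normalized functions $\Phi$ with $\mathcal E[\Phi]=O(\delta)$ along a sequence $\delta\to0$. By (26), after passing to a subsequence, $\Phi$ converges to a normalized function $c$ on the cells. The convergence holds in $H^1$ on compact subsets of each cell, because the weight is bounded below there.

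Near a wall of the pair $(i,j)$, use the signed gap $x$ as one coordinate. Let $y$ consist of the radii, the other angles, and the mean of the two angles weighted by $\rho_i$ and $\rho_j$. The weighted mean eliminates the cross term, so
$$\frac{|\partial_i\Phi|^2}{\rho_i}+\frac{|\partial_j\Phi|^2}{\rho_j}\ge\Big(\frac1{\rho_i}+\frac1{\rho_j}\Big)|\partial_x\Phi|^2 .$$

Choose a compact part $Y$ of the interior of each wall. Take $\eta$ so small that the boxes $Y\times[-\eta,\eta]$ are disjoint and meet no other wall. In each box the density of $\mu$ is $|x|^{2g}m(y)(1+o(1))$ as $\eta,\delta\to0$. By (ii), over the whole wall,
$$\int(\rho_i^{-1}+\rho_j^{-1})\,m\,dy=\frac{2b}{\alpha M},\qquad\text{with }\alpha=\frac{N-1}2 .$$

Apply (27) for each $y$. The values of $\Phi$ at $x=\pm\eta$ converge in $L^2(Y)$ to $c(C)$ and $c(C')$. Let $\delta\to0$, then $\eta\to0$, and then let $Y$ exhaust the wall. This gives
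$$\liminf\ \mathcal E[\Phi]/\delta\ge\frac{N+1}6\,G[c].$$

By (iii), this argument applies to the span of the first $k$ eigenfunctions. By (26), taking cell averages is asymptotically isometric on that span. Along a subsequence its image therefore tends to a $k$-dimensional space of functions on the cells with the correct symmetry. This space contains a unit vector with $G[c]\ge h_k$, which proves the lower bound in (28).

As a check, for $N=2$ the fermionic eigenvalue is $h_1=4$. Equation (28) then reproduces the exact line $E_F=4-2g$ of Ref. [4].

For $N=3$ and $N=4$ the shift $\tau$ has two orbits, on which $\sum_jP_j$ acts as $\begin{pmatrix}2&1\\3&0\end{pmatrix}$ and $\begin{pmatrix}3&1\\1&3\end{pmatrix}$ respectively. Hence $h_1=2$ and $h_1=6$, and to first order
$$E_F-E_0=\tfrac43(1-2g)\quad(N=3),\qquad E_F-E_0=5(1-2g)\quad(N=4).$$
For any $N\ge3$, the three-spin inequality $P_j+P_{j+1}\ge-1$ gives $h_1\ge N/2$ for fermions. The fermionic ground state energy therefore has a kink at $g=1/2$ for every $N$.

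## IV. Discussion and summary

We have bounded every level of the $N$-body Hamiltonian above and below in terms of a separable model. For $g\ge1/2$ the bounds are fully explicit, and they are asymptotically exact whenever the excitation energy is small compared with $g(N-1)$. They extend the two-body Landau level structure of Ref. [4] to all $N$, with the frequencies in (23). They also give the energy gap and the spectrum at large $N$.

We have proved the equality of the bosonic and fermionic ground state energies for $g\ge1/2$ suggested in Ref. [4], and shown that the threshold is sharp. The behavior just below it is governed by a spin chain.

Some questions remain. For the excited two-body Landau levels, the WKB calculation of Ref. [4] gives a term of order $1/g$ that our general estimate does not resolve. Equation (25) shows that corrections for general $N$ must take account of resonances. For $g<1/2$ the bounds (15) still hold, but tunneling prevents us from writing the levels of $S$ explicitly in every sector. In particular, we have not determined the fermionic ground state throughout $0<g<1/2$.

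## Appendix

We collect here the facts about the ultraviolet region that were used above. The density of $\mu$ is continuous and positive on the union of the cells, which has full measure. The form (4) is therefore closable, and the same is true of (10).

(i) *The origin.* Let $p$ be a polynomial in the $\rho_i$ and $f$ a Lipschitz function of the angles. Cut off $pf$ in each radius between $\rho=\eta$ and $2\eta$, and also at large $\rho$. The result is Lipschitz with compact support, so it lies in the form domain.

The inner cutoff costs an energy $O(\eta^\alpha)$, and $\int\rho^{-1}d\nu$ is finite. Removing the cutoffs shows that $pf$ is in the domain. By (18), the same holds for every $f$ in the form domain of $S$. This justifies our trial functions. The lower bound (19) is derived for smooth $\Phi$, whose Laguerre coefficients are smooth in the angles, and it extends by closure.

(ii) *The walls for $g\ge1/2$.* Let $\chi_\eta(x)$ vanish for $|x|\le\eta^2$, equal 1 for $|x|\ge\eta$, and be linear in $\ln|x|$ in between. For $\eta<1$,
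$$\int|\chi_\eta'|^2|x|^{2g}dx\le\frac2{|\ln\eta|},$$
which tends to zero with $\eta$. Put $\zeta_\eta=\prod_{i<j}\chi_\eta(\sin(\theta_i-\theta_j))$. All other factors in the angular weight are bounded, so $S[\zeta_\eta]\to0$, even though several walls may meet.

Let $\Phi$ be smooth with compact support, and let $1_C$ be the indicator of a cell. The function $1_C\zeta_\eta\Phi$ lies in the domain by the cutoff in (i), and it converges to $1_C\Phi$ in the form norm. Thus $H$ is a direct sum over the cells. The same argument applies to $S$, and it puts the Jack functions of each cell in the form domain of $S$.

It also shows that functions vanishing near the walls are dense in the form domain. Hence $H$ is the Friedrichs extension of (2), which corresponds to the impenetrable barrier of Ref. [4]. No separate prescription for the three-body terms is needed. The threshold $g=1/2$ is the familiar one for collisions in Dyson's Brownian motion on the circle [14].

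(iii) *The walls for $g<1/2$.* Replacing ${\rm sgn}(x)|x|^\delta$ by a linear function on $|x|<\eta$ changes it by a function of energy $O(\eta^\delta)$. The trial functions of Sect. III E are therefore in the domain.

For $N=2$, separation of variables leaves an ordinary differential equation across the wall, with weight $|x|^{2g}$. By (27), $\Phi$ is continuous at $x=0$. The weak form of the equation makes $|x|^{2g}\Phi'$ continuous there as well. The two leading behaviors of $\Psi=\Psi_0\Phi$ therefore combine as
$$A|x|^g+B\,{\rm sgn}(x)|x|^{1-g},$$
with the same $A$ and $B$ on both sides. This is the condition obtained in Ref. [4] from a tuned square barrier.
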